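\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Deformation Theorem: Solutions, Conservation Laws and Hamiltonian Structures of Deformed Higher Dimensional Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformation algorithm of Lou, Hao and Jia turns a $(1+1)$-dimensional evolution system with $d$ conservation laws into a system with $d$ additional space variables. It is known to preserve Lax pairs and commuting flows. We determine what it does to solutions, conservation laws and Hamiltonian structures. Let the original system have order at least two, an invertible diagonalizable leading matrix and independent densities. We prove that for $d\ge2$ the deformed system has no nontrivial local conservation law of any order, and that for every $d\ge 1$ it has no local Hamiltonian operator. In particular, the $(3+1)$-dimensional Korteweg-de Vries--Harry Dym (KdV-HD) equation has infinitely many local symmetries and no local conservation law. The $(2+1)$-dimensional KdV-HD equation has exactly two, which we give explicitly. The conservation law version of the deformation conjecture is therefore false for local laws, although it holds once one nonlocal variable is adjoined. The proofs use coordinates in which the general solution is a $d$-parameter family of solutions of the original system. These coordinates give smooth $N$-soliton solutions of the $(3+1)$-dimensional KdV-HD equation and solve its Cauchy problem by inverse scattering. In $2+1$ dimensions, every nonzero, nonnegative, smooth and compactly supported initial profile is shown to break in finite time.
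\end{abstract}

\maketitle

\textbf{Introduction.}
Soliton equations describe nonlinear waves in fluids, plasmas, optical fibres and condensates. Their usefulness rests on structures that usually come together: a Lax pair, commuting flows, infinitely many conservation laws, a Hamiltonian formulation and an inverse scattering transform \cite{AC,Olver}. Most known examples have one space dimension, and it is natural to ask which of these structures can be carried to higher dimensions.

Lou, Hao and Jia \cite{LHJ} proposed an algorithm that adds one space variable for each conservation law. They conjectured that it preserves Lax integrability and symmetry integrability, the latter meaning infinitely many symmetries and/or conservation laws. They also raised the problem of solving the new equations, for which even nondegenerate two-soliton solutions were not available. The algorithm has since been applied to the modified KdV, Camassa--Holm and Burgers equations \cite{mKdV,CH,Burgers}, interpreted geometrically \cite{Geo}, and extended to $(2+1)$-dimensional starting systems \cite{WJL}. To our knowledge, the exact solutions found so far are travelling waves.

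The strongest general result is that of Casati and Zhang \cite{CZ}, who proved that Lax pairs and commuting flows are preserved. They observed that the original conserved densities and Hamiltonian operators do not carry over directly, and left open whether the deformed systems have others. Here we answer this question for local structures and solve the deformed equations.

That the algorithm hides a change of coordinates was remarked in \cite{CZ}, and conservation laws are treated as closed one-forms in \cite{Geo}. Parts (a) and (b) below make this elementary idea explicit. The main results are parts (c) and (d) and Propositions 1--3. We use the formal operator technique of the symmetry approach \cite{MSS}, combined with the freedom to relabel the new coordinates.

Consider an $m$-component system with $d\ge1$ conservation laws,
\begin{equation}
u_t=F(u,u_x,\ldots,u_{xn}),\qquad \rho_{it}=J_{ix},\quad \rho_i=\rho_i(u),\quad i=1,\ldots,d. \label{Gen}
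\end{equation}
With new variables $y=(y_1,\ldots,y_d)$ and $\nabla=\nabla_y$, its deformation is $\hat Tu=\bar F$, that is,
\begin{equation}
u_t=K\equiv\bar F-\bar J\cdot\nabla u,\qquad \hat L=\partial_x+\rho\cdot\nabla,\quad \hat T=\partial_t+\bar J\cdot\nabla . \label{Def}
\end{equation}
A bar denotes the substitution $u_{xk}\to\hat L^ku$. The cases $d=1$ and $d=2$ are $(2+1)$- and $(3+1)$-dimensional.

A \emph{local function} is a smooth function of $x,y,t$ and finitely many space derivatives of $u$, on a connected open set of these variables. The quantities $\partial_y^\beta\hat L^ku$ can replace the usual derivatives as coordinates, and the largest $|\beta|$ that occurs is the \emph{$y$-order}. A \emph{local conservation law} is a local density $P$ whose time derivative is a space divergence of local functions. It is \emph{trivial} if its characteristic $Q=\delta P/\delta u$ vanishes. A \emph{local Hamiltonian operator} of \eqref{Def} is a Hamiltonian matrix differential operator $\mathcal H$ in $x,y$, with local coefficients, such that $K$ is the image under $\mathcal H$ of a variational derivative. These objects satisfy \cite[Chaps.~5 and 7]{Olver}
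\begin{equation}
(\partial_t+K'^\dagger)Q=0,\qquad (\partial_t-K')\,\mathcal H=\mathcal H\,(\partial_t+K'^\dagger), \label{Det}
\end{equation}
where $K'$ is the linearization of $K$, $\dagger$ is the formal adjoint, and $\partial_t$ is the total derivative along \eqref{Def}.

We call \eqref{Gen} \emph{nondegenerate} if the following hold: $F,\rho,J$ are analytic on a connected domain; $n\ge2$; the matrix $A_n=\partial F/\partial u_{xn}$ is invertible and diagonalizable over $\mathbb C$; and $1,\rho_1,\ldots,\rho_d$ are linearly independent.

\medskip
\textbf{Deformation theorem.}
\textit{(a) Let $U(x,t,a)$ be a smooth family of solutions of \eqref{Gen} with parameters $a\in\mathbb R^d$, and let $\varphi(x,t,a)\in\mathbb R^d$ satisfy
\begin{equation}
\varphi_x=\rho(U),\qquad \varphi_t=J[U]. \label{Pot}
\end{equation}
Wherever $\Delta\equiv\det(\partial\varphi/\partial a)\neq0$, the formulas
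\begin{equation}
y=\varphi(x,t,a),\qquad u=U(x,t,a) \label{Sol}
\end{equation}
define a solution of \eqref{Def}. Locally, every smooth solution has this form.}

\textit{(b) With the nonlocal variable $\sigma=1/\Delta$, every conservation law $f_t=h_x$ of \eqref{Gen} gives the conservation law
\begin{equation}
(\sigma\bar f)_t=(\sigma\bar h)_x+\dv\big(\sigma\bar h\rho-\sigma\bar f\bar J\big). \label{Nonloc}
\end{equation}}

\textit{(c) Let \eqref{Gen} be nondegenerate. If $d\ge2$, every local conservation law of \eqref{Def} is trivial. If $d=1$, every characteristic has $y$-order at most one, and all of them vanish when \eqref{Gen} is a scalar equation of even order.}

\textit{(d) Let \eqref{Gen} be nondegenerate. For every $d\ge1$, the only differential operator $\mathcal H$ with local coefficients that satisfies \eqref{Det} is $\mathcal H=0$. Hence \eqref{Def} has no local Hamiltonian operator.}

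\medskip
The theorem does not assume that \eqref{Gen} is integrable. The condition $n\ge2$ cannot be dropped: deformations of $u_t=uu_x$ have the form $u_t=uu_x+\sum c_i(u)u_{y_i}$ and conserve every function of $u$.

\medskip
\textbf{Proof of the theorem.}
\emph{Parts (a) and (b).} Given $U$ and $\varphi$, the $x$-derivative at fixed $a$ is $\hat L$. Hence $\partial_x^kU=\hat L^ku$ and $J[U]=\bar J$. The $t$-derivative at fixed $a$ is then $\hat T$, and $U_t=F$ becomes $\hat Tu=\bar F$.

Conversely, on a solution of \eqref{Def} we have $\hat T\rho=\rho'(u)\bar F=\hat L\bar J$, so $[\hat L,\hat T]=0$, as in \cite{CZ}. By the Frobenius theorem, the system $\varphi_x=\rho$, $\varphi_t=\bar J$, evaluated at $y=\varphi$, has a local solution with $\varphi(x_0,t_0,a)=a$. By the chain rule, $U=u(x,\varphi,t)$ solves \eqref{Gen}.

Write $L$ and $T$ for the total $x$- and $t$-derivatives at fixed $a$. Liouville's formula gives $L\Delta=\Delta\dv\rho$ and $T\Delta=\Delta\dv\bar J$. Therefore, for any $f$,
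\begin{equation}
L(\Delta f)=\Delta\,[f_x+\dv(f\rho)],\qquad T(\Delta f)=\Delta\,[f_t+\dv(f\bar J)]. \label{Liou}
\end{equation}
Applying this to $\sigma\bar h$ and $\sigma\bar f$ turns $T\bar f=L\bar h$ into \eqref{Nonloc}.

\emph{Notation for parts (c) and (d).} Let $\mathcal E$ be the algebra of smooth functions of finitely many of the independent variables
\[
x,\quad t,\quad \varphi_\alpha=\partial_a^\alpha\varphi,\quad U_{k,\alpha}=\partial_x^k\partial_a^\alpha U,
\]
on the region $\Delta>0$. The variables with $|\alpha|\ge1$ are the \emph{label variables}, and the largest $|\alpha|$ in a function is its \emph{$a$-order}. Equations \eqref{Gen} and \eqref{Pot} make $L$, $T$ and $\partial_{a_j}$ commuting derivations of $\mathcal E$.

Put $G=(\partial\varphi/\partial a)^{-1}$. The substitution $y=\varphi$, $\nabla=G^{\top}\partial_a$, $\hat L=L$, $\hat T=T$ embeds the local functions in $\mathcal E$. A local function of $y$-order $\mu\ge1$ has $a$-order $\mu$ and depends on some $U_{k,\alpha}$ with $|\alpha|=\mu$, because the symmetric powers of $G$ are invertible.

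A \emph{relabelling} $a\to ga$, with $g$ a constant matrix and $\det g>0$, acts on $\mathcal E$. It changes only the label variables, fixes every local function, and multiplies $\Delta$ by $\det g$.

We use formal matrix series $\sum_{j\le\nu}s_jL^j$ with coefficients in $\mathcal E$, with $L^\dagger=-L$. A dot means that $T$ is applied to the coefficients. Let $A=F'$ and $B=J'$ be the linearizations of $F$ and $J$ at $U$. Let $R=\rho'(U)$, with rows $R_i$. None of these contains label variables. Linearizing $RF=LJ$ and taking the adjoint gives
\begin{equation}
\dot R+RA=LB,\qquad \dot R^{\top}+A^\dagger R^{\top}=-B^\dagger L. \label{RB}
\end{equation}

\medskip
\textbf{Lemma 1.} \textit{Let \eqref{Gen} be nondegenerate, and let the series $S$ satisfy
\begin{equation}
\dot S+SA+A^\dagger S=0 \label{S}
\end{equation}
or $\dot S=AS+SA^\dagger$. Then the leading coefficient of $S$ does not depend on the label variables. In particular, if some relabelling multiplies that coefficient by a constant other than $1$, then $S=0$.}

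\emph{Proof.} The second equation is \eqref{S} with $A$ replaced by $-A^\dagger$, whose leading matrix is also invertible and diagonalizable. So it suffices to treat \eqref{S}. Write $S=sL^\nu+s_1L^{\nu-1}+\cdots$ and set $\Theta(s)=sA_n+(-1)^nA_n^{\top}s$. Since $n\ge2$, the term $\dot S$ does not contribute to the two highest orders of \eqref{S}, which read
\begin{equation}
\Theta(s)=0,\qquad \Theta(s_1)+(-1)^nnA_n^{\top}Ls=\text{terms linear in }s. \label{Top}
\end{equation}
The coefficients of these linear terms are free of label variables.

The map $\Theta$ is diagonalizable, so the space of matrices is $\ker\Theta\oplus\operatorname{im}\Theta$. Both summands are invariant under left multiplication by $A_n^{\top}$. The projection $\pi$ onto $\ker\Theta$ is smooth on a dense open set, where we now work. Applying $\pi$ to the second equation expresses $\pi Ls$ linearly in $s$. Since $s=\pi s$, we also have $Ls=(L\pi)s+\pi Ls$. Thus
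\begin{equation}
Ls=Ms, \label{M}
\end{equation}
where the linear map $M$ depends only on $U$ and its $x$-derivatives.

Suppose $s$ has $a$-order $\mu\ge1$, and fix $\alpha$ with $|\alpha|=\mu$. If $k$ were the largest index for which $s$ depends on $U_{k,\alpha}$, then $U_{k+1,\alpha}$ would occur in $Ls$ and not in $Ms$. So $s$ depends on no $U_{k,\alpha}$.

Put $s_{(i)}=\partial s/\partial\varphi^i_\alpha$. Note that $L\varphi_\alpha=RU_{0,\alpha}$ plus terms of lower $a$-order. Differentiating \eqref{M} with respect to $U_{0,\alpha}$ and $\varphi^i_\alpha$ gives
\[
\sum_iR_i\otimes s_{(i)}=0,\qquad Ls_{(i)}=Ms_{(i)}.
\]
Applying $L$ repeatedly, we get $\sum_i(L^kR_i)\otimes s_{(i)}=0$ for all $k$. The $R_i$ are linearly independent over the constants. By the Wronskian criterion, the $d$ vectors $(R_i,LR_i,\ldots,L^{d-1}R_i)$ are linearly independent on a dense open set. Hence all $s_{(i)}$ vanish, which contradicts the choice of $\mu$.

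By continuity, all derivatives of $s$ in the label variables vanish everywhere. The group of relabellings is connected, so it fixes $s$. $\square$

\medskip
Let $Y$ be the $m\times d$ matrix with columns $Y_i=u_{y_i}$, so that $Y=U_aG$.

\textbf{Lemma 2.} \textit{We have $K'=\ell-\bar J\cdot\nabla$, where $\ell$ is a polynomial in $L$ with coefficients of $a$-order at most one. Define the differential operator $C$ by $\ell\circ Y=\ell(Y)+C\circ L$. Then
\begin{equation}
\dot Y=\ell(Y),\qquad \ell=A-YB+CR. \label{ell}
\end{equation}
Moreover, the invertible series $W=1-YL^{-1}R$ satisfies $\dot W+WA=\ell W$.}

\emph{Proof.} Under a variation $\delta u=v$ we have $\delta(\hat Lf)=\hat L\,\delta f+(Rv)\cdot\nabla f$. Hence $\ell v\equiv\delta\bar F-Y\delta\bar J$ has the stated form.

Take $v=V-Y\xi$ with $L\xi=RV$. Using $[\partial_{y_i},\hat L]=(RY_i)\cdot\nabla$, induction on $k$ gives
\[
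\delta(\hat L^ku)=L^kV-\xi\cdot\nabla(\hat L^ku).
\]
Differentiating $\hat Tu=\bar F$ in $y$ gives $\dot Y=\nabla\bar F-Y\nabla\bar J$. Therefore
\[
\ell V-\ell(Y)\xi-CRV=\ell v=AV-YBV-\dot Y\xi .
\]
The values of $\xi,V,LV,\ldots$ at a point are arbitrary, which proves \eqref{ell}. By \eqref{RB} and \eqref{ell}, both $\dot W+WA$ and $\ell W$ equal $A-YB-\dot YL^{-1}R$. $\square$

\medskip
By \eqref{Liou} and Lemma 2,
\begin{equation}
\partial_t-K'=T-\ell,\qquad \partial_t+K'^\dagger=\Delta^{-1}(T+\ell^\dagger)\Delta, \label{Conj}
\end{equation}
where $\ell^\dagger$ is formed with $L^\dagger=-L$.

\emph{Part (c).} Let $Q$ satisfy \eqref{Det}, and put
\[
q=\Delta Q,\qquad p=Y^{\top}q,\qquad r=C^\dagger q .
\]
By \eqref{Conj}, $Tq+\ell^\dagger q=0$. The definition of $C$ gives $Y^{\top}\ell^\dagger=\ell(Y)^{\top}-LC^\dagger$. Together with \eqref{ell}, this yields
\begin{equation}
Tq+A^\dagger q-B^\dagger p+R^{\top}r=0,\qquad Tp=Lr. \label{qpr}
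\end{equation}
The coefficients of this linear system contain no label variables.

Let $\mu$ be the larger of $1$ and the $y$-order of $Q$. Then $q,p,r$ have $a$-order at most $\mu$. For any $f$ of $a$-order at most $\mu$, and for $|\alpha|=\mu$, define
\[
f^{(\alpha)}=\sum_k\frac{\partial f}{\partial U_{k,\alpha}}L^k+\frac{\partial f}{\partial\varphi_\alpha}L^{-1}R .
\]
Modulo terms of lower $a$-order, we have $L\varphi_\alpha=RU_{0,\alpha}$, $T\varphi_\alpha=BU_{0,\alpha}$ and $TU_{k,\alpha}=L^kAU_{0,\alpha}$. The chain rule and \eqref{RB} then give
\[
(Lf)^{(\alpha)}=L\circ f^{(\alpha)},\qquad (Tf)^{(\alpha)}=\big(f^{(\alpha)}\big)^{\displaystyle\cdot}+f^{(\alpha)}A .
\]
Apply these rules to \eqref{qpr} and set
\begin{equation}
S_\alpha=q^{(\alpha)}+R^{\top}L^{-1}p^{(\alpha)} . \label{Sa}
\end{equation}
Using the second identity in \eqref{RB}, we find
\[
\dot S_\alpha+S_\alpha A+A^\dagger S_\alpha=\big(B^\dagger p^{(\alpha)}-R^{\top}r^{(\alpha)}\big)-B^\dagger p^{(\alpha)}+R^{\top}r^{(\alpha)}=0 .
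\]
So Lemma 1 applies to each $S_\alpha$.

A relabelling multiplies $q$ and $p$ by $\det g$. The scaling $a_j\to\lambda_ja_j$ therefore multiplies $S_\alpha$ by $\prod_j\lambda_j^{1-\alpha_j}$, and $S_\alpha=0$ unless $\alpha=(1,\ldots,1)$. If $d\ge2$, the rotation $(a_1,a_2)\to(a_2,-a_1)$ multiplies $S_{(1,\ldots,1)}$ by $-1$, so this series vanishes too. Thus all $S_\alpha$ vanish unless $d=\mu=1$. They also vanish for a scalar equation of even order, since then $\Theta(s)=2A_ns$ in \eqref{Top}. Part (c) now follows from the implication
\begin{equation}
S_\alpha=0\ \text{ for all }|\alpha|=\mu\quad\Longrightarrow\quad Q=0, \label{Inj}
\end{equation}
which we prove next.

If $\mu\ge2$, then $p^{(\alpha)}=Y^{\top}q^{(\alpha)}$, because $Y$ has $a$-order one. Hence $S_\alpha=W^\dagger q^{(\alpha)}$ and $q^{(\alpha)}=0$. Then $Q$ depends on no $U_{k,\alpha}$ with $|\alpha|=\mu$, contrary to the choice of $\mu$.

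So $\mu=1$. Write $j$ for the multi-index of $\partial_{a_j}$. From $Y=U_aG$ we get $Y_i^{(j)}=G_{ji}W$, and hence
\begin{equation}
S_j=W^\dagger q^{(j)}+\sum_iR_i^{\top}L^{-1}q^{\top}G_{ji}W . \label{Sj}
\end{equation}
The sum has negative order. Thus $S_j=0$ forces $q^{(j)}$ to have negative order, and so $Q$ has $y$-order zero. Since $\partial\Delta/\partial\varphi^i_{a_j}=\Delta G_{ji}$, we now have $q^{(j)}=\sum_iG_{ji}\,qL^{-1}R_i$. The coefficient of $L^{-1}$ in \eqref{Sj} is
\[
\sum_iG_{ji}\big(qR_i+R_i^{\top}q^{\top}\big)=0 .
\]
As $G$ is invertible, the symmetrized product of the vectors $q$ and $R_i^{\top}$ vanishes for each $i$. Since $R_i\ne0$ on a dense set, $q=0$. This proves \eqref{Inj}.

\emph{Part (d).} Suppose $\mathcal H\ne0$. Write $\mathcal H\circ\Delta^{-1}=\sum_\alpha H_\alpha\partial_a^\alpha$, where the $H_\alpha$ are polynomials in $L$. By \eqref{Det} and \eqref{Conj}, this operator intertwines $T+\ell^\dagger$ with $T-\ell$. Choose $H_\alpha\neq0$ with $|\alpha|$ maximal. Comparing coefficients of $\partial_a^\alpha$ gives
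\[
\dot H_\alpha=\ell H_\alpha+H_\alpha\ell^\dagger .
\]
By Lemma 2, the series $S=W^{-1}H_\alpha(W^\dagger)^{-1}$ satisfies $\dot S=AS+SA^\dagger$, and it has the same leading coefficient as $H_\alpha$. The scaling $a\to\lambda a$ multiplies that coefficient by $\lambda^{-d-|\alpha|}\neq1$. Lemma 1 gives $S=0$, a contradiction. The theorem is proved. $\square$

\medskip
\textbf{Higher dimensional KdV-HD equations.}
The KdV equation $u_t=u_{xxx}+6uu_x$ has the conservation laws
\[
\rho_1=u,\quad J_1=u_{xx}+3u^2;\qquad \rho_2=u^2,\quad J_2=2uu_{xx}-u_x^2+4u^3 .
\]
Using both gives the $(3+1)$-dimensional KdV-HD equation of \cite{LHJ},
\begin{equation}
u_t=\hat L(\hat L^2u+3u^2)-\bar J_1u_y-\bar J_2u_z,\qquad \hat L=\partial_x+u\partial_y+u^2\partial_z. \label{K3}
\end{equation}
Using only the first gives the $(2+1)$-dimensional one,
\begin{equation}
u_t=(\hat L-u_y)(\hat L^2u+3u^2),\qquad \hat L=\partial_x+u\partial_y. \label{K2}
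\end{equation}
Both come from nondegenerate systems. Hence neither has a local Hamiltonian operator, and \eqref{K3} has no nontrivial local conservation law. For \eqref{K2} the answer is as follows.

\medskip
\textbf{Proposition 1.} \textit{Up to trivial laws, the local conservation laws of \eqref{K2} form a two-dimensional space, spanned by the densities
\begin{equation}
P_1=u,\qquad P_2=2u^2-u_y(u_x+uu_y). \label{P12}
\end{equation}
This includes densities of any order that depend explicitly on $x,y,t$.}

\emph{Proof.} Here $\Delta=\varphi_a$ and $U=L\varphi$. Write $\simeq$ for equality modulo terms $L(\Delta f)+\partial_ah$ with local $f$ and $h$. By \eqref{Liou}, a density $P$ is conserved if $T(\Delta P)\simeq0$. Integration by parts gives
\begin{align*}
T(U\varphi_a)&\simeq-2U_aJ_1\simeq0,\\
T(U^2\varphi_a)&\simeq-U_a(J_2+2UJ_1)=-U_a(4UU_{xx}-U_x^2+10U^3)\simeq3U_aU_x^2,\\
T(U_aU_x)&\simeq-2U_tU_{xa}\simeq-12UU_xU_{xa}\simeq6U_aU_x^2 .
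\end{align*}
Since $\Delta P_1=U\varphi_a$ and $\Delta P_2=2U^2\varphi_a-U_aU_x$, both densities are conserved. Their characteristics $1$ and $4u+2u_{xy}+2uu_{yy}+u_y^2$ are linearly independent.

For the upper bound, part (c) gives $\mu=1$ for every characteristic. By \eqref{Inj}, the linear map $Q\mapsto X\equiv LS_1$ is injective. Since $A=L^3+6L\circ U$ satisfies $LA^\dagger=-AL$, equation \eqref{S} becomes
\begin{equation}
\dot X=[A,X]. \label{X}
\end{equation}
The recursion operator $\Phi=L^2+4U+2U_xL^{-1}$ solves \eqref{X} \cite{Olver}, and so does its square root $\Lambda=L+2UL^{-1}+\cdots$. We show in three steps that $X$ is a combination of $1$ and $\Phi$. We use that $Lf=0$ forces $f=f(t)$ locally.

\emph{Step 1: every solution of \eqref{X} is a series in $\Lambda$ with constant coefficients.} Write $X=\sum_{j\le\nu}x_j\Lambda^j$. Then \eqref{X} reads
\[
\sum_j\big(Tx_j-[A,x_j]\big)\Lambda^j=0,\qquad [A,f]=3(Lf)L^2+3(L^2f)L+(L^3f)+6U(Lf).
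\]
The three highest orders give $Lx_\nu=Lx_{\nu-1}=0$ and $3Lx_{\nu-2}=Tx_\nu$. Hence
\[
Z=[\Lambda,X]\Lambda^{5-\nu}=e\Lambda^3+z_2\Lambda^2+z_1\Lambda+z_0+z_{-1}\Lambda^{-1}+\cdots,\qquad e(t)=\tfrac13Tx_\nu .
\]
The series $Z$ also solves \eqref{X}. Using $\Lambda^3=L^3+6UL+\cdots$, the orders $4,3,2,1$ give
\[
Lz_2=0,\qquad 3Lz_1=Te,\qquad 3Lz_0=Tz_2,\qquad 3Lz_{-1}=Tz_1+2(Te)U .
\]
Thus $z_2$, $z_1$, $z_0$ and $z_{-1}-\frac23(Te)\varphi$ depend only on $x$ and $t$.

Let $\res$ denote the coefficient of $L^{-1}$. We have $\res\Lambda=2U$, $\res\Lambda^2=2U_x$ and $\res\Lambda^3=6U^2+\text{const}\cdot U_{xx}$. Therefore
\[
\frac{\delta}{\delta\varphi}\res Z=-12eU_x+\text{a function of }x\text{ and }t .
\]
But $Z=[\Lambda,X\Lambda^{5-\nu}]$ is a commutator, and the residue of a commutator is a total $x$-derivative \cite{Adler}. So $e=0$ and $x_\nu$ is constant. Subtracting $x_\nu\Lambda^\nu$ and repeating, we obtain $X=\sum c_j\Lambda^j$ with constant $c_j$.

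\emph{Step 2: $X$ is a polynomial in $\Phi$.} Put $w=\varphi_a$. Then $U_a=Lw$ and $p=q\,(Lw)/w$. By \eqref{Sa}, $XL$ is the linearization with respect to $w$ of
\[
\Gamma=Lq+p=w^{-1}L(wq).
\]
In particular, $XL$ is a differential operator. The function $\Gamma$ is homogeneous of degree one in $w$ and its $x$-derivatives, so $\Gamma=XL\,w$. Hence $w\,XL\,w$ is a total derivative. By Step 1, $XL$ does not depend on $w$, so it is skew-adjoint. At $U=0$ it reduces to $\sum c_jL^{j+1}$. Thus $c_j=0$ unless $j$ is even and nonnegative.

\emph{Step 3: the polynomial has degree at most one.} The nonlocality of $\Phi^jL$ for $j\ge2$ is well known \cite{MN}, and we check the form we need. Put $U=\varepsilon_1e^{k_1x}+\varepsilon_2e^{k_2x}$ and apply $\Phi^jL$ to $e^{kx}$. For $j\ge2$, the coefficient of $\varepsilon_1\varepsilon_2e^{(k+k_1+k_2)x}$ is
\[
(4k+2k_1)\Big(4+\frac{2k_2}{k+k_1}\Big)\sum_{i_1+i_2+i_3=j-2}k^{2i_1}(k+k_1)^{2i_2}(k+k_1+k_2)^{2i_3}\;+\;(k_1\leftrightarrow k_2).
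\]
Its residue at $k=-k_1$ is $-4k_1k_2\sum_{i_1+i_3=j-2}k_1^{2i_1}k_2^{2i_3}$. These are nonzero homogeneous polynomials of different degrees, so they cannot cancel between different $j$. A differential operator produces no pole. Hence $X=c_0+c_2\Phi$, and the space of characteristics has dimension at most two. $\square$

\medskip
We turn to solutions. For distinct $\kappa_1,\ldots,\kappa_N>0$, let
\[
\tau=\det\Big(\delta_{ij}+\frac{e^{\eta_i+\eta_j}}{\kappa_i+\kappa_j}\Big),\qquad \eta_i=\kappa_ix+4\kappa_i^3t+\theta_i .
\]
Then $U=2(\ln\tau)_{xx}$ is the $N$-soliton solution of the KdV equation \cite{Hirota}. Let $\kappa_i$ and $\theta_i$ be arbitrary smooth functions of $(a_1,a_2)$. Wherever $\Delta\neq0$, the \emph{$N$-soliton solution of \eqref{K3}} is
\begin{equation}
u=2(\ln\tau)_{xx},\qquad y=a_1+2(\ln\tau)_x,\qquad z=a_2+\tfrac23\big[(\ln\tau)_t-(\ln\tau)_{xxx}\big]. \label{Nsol}
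\end{equation}
To verify \eqref{Pot}, note that $y_x=U$. So $y_t-J_1$ is independent of $x$, and it vanishes as $x\to-\infty$. Then $z_x=(y_t-U_{xx})/3=U^2$, and $z_t=J_2$ follows in the same way.

Now take the $\kappa_i$ constant and $\theta_i=\omega_ia_1+\chi_ia_2+\theta_i^0$. The function $\tau$ is a sum of exponentials of linear forms in $\eta$ with positive coefficients, so each $\eta$-derivative of $\ln\tau$ is bounded. For small enough $\omega_i,\chi_i$, the matrix $\partial(y,z)/\partial(a_1,a_2)$ is therefore within $1/2$ of the identity everywhere. Then \eqref{Nsol} is single valued and smooth on all of $\mathbb R^{3+1}$. Its $N$ wave vectors $(\kappa_i,\omega_i,\chi_i)$ need not be parallel or coplanar. For $N=1$, eliminating $a_1$ and $a_2$ gives the implicit soliton of \cite{LHJ}.

The same construction solves the Cauchy problem. We treat \eqref{K2} and \eqref{K3} together, with $d=1$ or $2$ and $y\in\mathbb R^d$. Given real $u_0\in C_c^\infty(\mathbb R^{1+d})$, solve the ordinary differential equation
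\[
\varphi_{0x}=\rho\big(u_0(x,\varphi_0)\big),\qquad \varphi_0=a\ \text{ for }x\ll0,
\]
and put $U_0(x,a)=u_0(x,\varphi_0)$. For Schwartz data, the KdV equation has a unique global Schwartz solution, given by the inverse scattering transform \cite{Tanaka,Kato}. Let $U(x,t,a)$ be the solution with data $U_0(\cdot,a)$. It is smooth in $a$, because its difference quotients in $a$ solve linear equations $V_t=V_{xxx}+(cV)_x+f$ with Schwartz $c$ and $f$, to which the same weighted energy estimates apply. Set
\begin{equation}
\varphi(x,t,a)=a+\int_{-\infty}^x\rho\big(U(x',t,a)\big)\,dx'. \label{phi}
\end{equation}

\medskip
\textbf{Proposition 2.} \textit{There is a maximal open interval $I\ni0$ of times on which $\Delta>0$ for all $x$ and $a$. On $I$, formulas \eqref{Sol} and \eqref{phi} give the unique solution with data $u_0$ that is smooth in $t$ with values in the Schwartz space. At a finite endpoint of $I$, $u$ stays bounded and $\nabla u$ does not.}

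\emph{Proof.} For $a$ outside a compact set, $U=0$ and $\varphi=a$. At $t=0$, Liouville's formula gives $\Delta=\exp\int_{-\infty}^x\dv\rho\,dx'>0$. As $x\to\pm\infty$, $\Delta$ converges uniformly in $a$ and locally uniformly in $t$. The limits are independent of $t$ because $\int\rho\,dx$ is conserved, so they are positive. Hence $I$ exists.

For $t\in I$, the map $a\mapsto\varphi$ is a local diffeomorphism equal to the identity outside a compact set. It is therefore a diffeomorphism of $\mathbb R^d$. Since \eqref{phi} satisfies \eqref{Pot}, part (a) gives a solution. It is compactly supported in $y$ and rapidly decreasing in $x$ with all its derivatives.

Conversely, given a solution in the stated class, define $\varphi$ by $\varphi_x=\rho(u(x,\varphi,t))$, with $\varphi\to a$ as $x\to-\infty$. Since $\hat T\rho=\hat L\bar J$, the vector $E=\varphi_t-\bar J$ satisfies $E_x=(\nabla\rho)E$. It vanishes at $-\infty$, so $E=0$. Then $u(x,\varphi,t)$ is a Schwartz solution of the KdV equation with data $U_0$, and so equals $U$. Also $\Delta>0$ by Liouville's formula, so the solution cannot extend beyond $I$.

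At a finite endpoint of $I$, $U$ is bounded and $\Delta$ vanishes at some finite $x$, while $\Delta\ge1/2$ for $x\ll0$. Since $L\ln\Delta=\dv\rho$, the gradient $\nabla u$ cannot stay bounded. $\square$

\medskip
\textbf{Proposition 3.} \textit{For equation \eqref{K2}, suppose that $\partial_x^2+U_0(\cdot,a)$ has a positive eigenvalue for at least one $a$. Then $I$ is bounded. In particular, every nonzero $u_0\ge0$ in $C_c^\infty(\mathbb R^2)$, however small, breaks in finite time in both time directions.}

\emph{Proof.} We use the long-time asymptotics of the KdV equation in the soliton region \cite[Secs.~4--6]{GT}. Let $\kappa_j^2$ be the positive eigenvalues of $\partial_x^2+U$, and let $c>0$ differ from all $4\kappa_j^2$. In our sign convention, the result is
\begin{equation}
\lim_{t\to+\infty}\int_{-\infty}^{-ct}U\,dx=4\sum_{4\kappa_j^2>c}\kappa_j . \label{As}
\end{equation}
Let $\kappa(a)^2$ be the top of the spectrum of $\partial_x^2+U_0(\cdot,a)$. The function $\kappa\ge0$ is continuous, compactly supported and not identically zero. Let $a_*$ be its largest maximum point, and put $b=a_*+\kappa(a_*)$. Then $\kappa(b)<\kappa(a_*)$. Choose an admissible $c$ between $4\kappa(b)^2$ and $4\kappa(a_*)^2$. By \eqref{phi} and \eqref{As},
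\[
\lim_{t\to+\infty}\varphi(-ct,t,a_*)\ \ge\ a_*+4\kappa(a_*)\ >\ b\ =\ \lim_{t\to+\infty}\varphi(-ct,t,b).
\]
Since $a_*<b$, the derivative $\Delta=\varphi_a$ becomes negative at a finite time. The symmetry $(x,y,t)\to(-x,-y,-t)$ gives the result for negative times. Finally, a nonzero nonnegative potential in one dimension always has a positive eigenvalue. $\square$

\medskip
\textbf{The (2+1)-dimensional AKNS system.}
The Ablowitz--Kaup--Newell--Segur system
\[
u_t=u_{xx}+2u^2v,\qquad v_t=-v_{xx}-2v^2u
\]
has the conservation law $(uv)_t=(vu_x-uv_x)_x$. It is nondegenerate, with $A_2=\operatorname{diag}(1,-1)$. Its deformation, with $\hat L=\partial_x+uv\partial_y$, therefore has no local Hamiltonian operator, and its characteristics have $y$-order at most one.

The bound is attained. For a family of solutions $(U,V)$,
\[
T(UV_a)=L(U_xV_a-UV_{xa})-\partial_a(U^2V^2).
\]
So $uv_y$ is a conserved density, with characteristic $(v_y,-u_y)$.

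Solutions follow from part (a). Take any AKNS solution in bilinear form, $U=g/f$ and $V=h/f$ with $UV=(\ln f)_{xx}$ and $VU_x-UV_x=(\ln f)_{xt}$, and let its parameters depend on $a$. Wherever $y_a\ne0$, the formulas
\[
u=g/f,\qquad v=h/f,\qquad y=a+(\ln f)_x
\]
solve the deformed system.

A $(4+1)$-dimensional deformation was also constructed in \cite{LHJ}, from the AKNS system in the variables $u_1=vu_x$ and $u_2=uv$. There the leading matrix is triangular with eigenvalues $\pm1$, and the densities are $u_1$, $u_2$ and $u_1/u_2$. By the theorem, this system has neither a nontrivial local conservation law nor a local Hamiltonian operator.

\medskip
\textbf{Summary and discussions.}
A deformed system is a family of copies of the original one, written in coordinates that depend on the solution. Its Lax pair, commuting flows and exact solutions act on each copy separately, so they survive the deformation. Conserved integrals and Poisson brackets also need a measure on the set of copies. The variable $\sigma$ in \eqref{Nonloc} supplies one, but it is not local. The proof of parts (c) and (d) shows that invariance under relabelling leaves no local substitute for $d\ge2$, and very little for $d=1$. The two laws \eqref{P12} correspond to $L$ and $\Phi L$, the two local symplectic operators of the potential KdV equation.

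The deformation conjecture is thus true for Lax pairs and symmetries \cite{CZ}, true for conservation laws involving $\sigma$, and false for local conservation laws. The multi-valued profiles seen among the travelling waves of \cite{LHJ} also arise dynamically: in $2+1$ dimensions, solitons on neighbouring copies move at different speeds and force the copies to cross.

Some questions remain. We have not listed all local conservation laws of the $(2+1)$-dimensional AKNS system. We have not proved breaking for localized data in $3+1$ dimensions, or decided what happens for data without solitons. Parts (c) and (d) do not cover singular or non-diagonalizable leading matrices, derivative dependent densities, or the $(2+1)$-dimensional starting systems of \cite{WJL}.

\end{document}
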